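\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sO}{\tilde{O}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Gy}{G_{\mathrm{yes}}}
\newcommand{\Gn}{G_{\mathrm{no}}}
\newcommand{\Pind}{\Pr\nolimits_{\mathrm{ind}}}
\DeclareMathOperator{\wt}{wt}

\title{On Testing Four-Cycle-Freeness in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
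We study how many queries are needed to distinguish an $n$-vertex graph with no four-cycle from one that is far from having none. The tester may make degree, neighbor, and pair queries, and may err on both sides. We prove that $n^{3/5-o(1)}$ queries are necessary. The best previous lower bound was $\Omega(\sqrt n)$. For graphs of maximum degree $d\le n^{2/5-o(1)}$ our bound is $d^{3/2-o(1)}$, which is optimal up to the $o(1)$ term. The hard graphs are random lifts of an algebraic graph. A tester within our query budget can find polynomially many cycles in them, and we show that these cycles do not lead it to a cycle of length four.
\end{abstract}

\section{Introduction}

A graph that is far from being free of a fixed subgraph contains many copies of it, and one may hope to detect a copy while reading little of the graph. For dense graphs and for graphs of constant degree, a constant number of queries is enough. Much less is known in the \emph{general graph model}~\cite{PR02,KKR04}, where the degrees are unrestricted and distance is measured relative to the number of edges (see~\cite{Gol21}). We consider the smallest bipartite graph with a cycle, the four-cycle $C_4$.

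A tester accesses a simple undirected graph on the vertex set $[n]$ by asking for (1)~the degree of a vertex (\emph{degree queries}), (2)~the $i$th neighbor of a vertex (\emph{neighbor queries}), or (3)~whether two vertices are adjacent (\emph{pair queries}). It must accept $C_4$-free graphs and reject graphs that are far from $C_4$-free.

Eden, Levi, and Ron~\cite{ELR24} studied this problem in terms of the arboricity $\alpha$ of the input. For $\alpha=O(\sqrt n)$, a range that includes every $C_4$-free graph, they gave a tester with $\sO(n^{1/4}\alpha)$ queries. They also proved that testers with one-sided error need $\Omega(n^{1/4}\alpha^{1/2})$ queries. At the top of the range the two bounds are $\sO(n^{3/4})$ and $\Omega(\sqrt n)$. Their lower bound shows that the tester sees no cycle of any length, and such an argument ends at the birthday bound $\sqrt n$.

This leaves the question, \emph{``Can $C_4$-freeness be tested with $\sO(\sqrt n)$ queries?''} The answer is yes for bipartiteness~\cite{KKR04}, another property whose violations are cycles. We show that for $C_4$-freeness it is no.

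\subsection{Results}

\begin{dfn}
A graph with $m$ edges is \dft{$\e$-far} from a property if at least $\e m$ edges must be added or deleted to obtain the property. An \dft{$\e$-tester} accepts graphs with the property, and rejects graphs that are $\e$-far from it, each with probability at least $2/3$.
\end{dfn}

\begin{thm}\label{thm:main}
Every $\frac14$-tester for $C_4$-freeness of $n$-vertex graphs makes at least $n^{3/5}e^{-O(\sqrt{\log n})}$ queries. This holds even if the graph is bipartite and the tester is given all of its degrees.
\end{thm}

Theorem~\ref{thm:main} follows from a bound in terms of the degree, which is tight up to a subpolynomial factor.

\begin{thm}\label{thm:degree}
There is a constant $c$ such that the following holds for every sufficiently large even $d$ and every $n\ge d^{5/2}e^{c\sqrt{\log d}}$. On $n$-vertex graphs with maximum degree $d$ and at least $dn/4$ edges, the query complexity of $\frac14$-testing $C_4$-freeness is at least $d^{3/2}e^{-c\sqrt{\log d}}$ and at most $O(d^{3/2})$.
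\end{thm}

The upper bound is a special case of the approach of~\cite{ELR24}; the lower bound is our contribution. A graph of maximum degree $n^{2/5}$ has arboricity at most $n^{2/5}$, so we obtain the following.

\begin{cor}\label{cor:arb}
For no constant $\gamma<7/8$ can $C_4$-freeness be tested with $\sO(n^{1/4}\alpha^{\gamma})$ queries on graphs of arboricity at most $\alpha$. In particular, the bound $\Omega(n^{1/4}\alpha^{1/2})$ is not tight.
\end{cor}

The same graphs are hard for two related properties.

\begin{cor}\label{cor:girth}
The lower bound of Theorem~\ref{thm:main} also holds for testing girth at least five, and for testing induced $C_4$-freeness.
\end{cor}

We do not determine the worst-case exponent over all degrees. A gap remains between our $3/5$ and the $3/4$ of~\cite{ELR24}.

\subsection{Overview of the lower bound}

We start with an algebraic graph $B$ of degree $d$ on $d^{2+o(1)}$ vertices, in which every edge lies in exactly one four-cycle. The obvious way to find a four-cycle in $B$ is to read the lists of $\sqrt d$ neighbors of a vertex, at a cost of $d^{3/2}$. However, the adjacency lists of $B$ intersect often, and the intersections carry information about the coordinates of the vertices. We make intersections rare by passing to a random lift $H$ of $B$, with $\sqrt d$ vertices above each vertex of $B$. Thus $n=d^{5/2+o(1)}$. A standard doubling of $H$ reduces the theorem to showing that a four-cycle of $H$ is hard to find.

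An algorithm with slightly fewer than $d^{3/2}$ queries still meets a previously seen vertex almost $\sqrt d$ times. To control what these collisions reveal, we divide the explored graph into a heavy part and a light part. The heavy part consists of $o(\sqrt d)$ \emph{pins}, and we condition on their positions in $B$. The light part consists of trees with $o(d)$ vertices, each attached to the pins at most twice.

The main step is a pointwise bound on the light part. Conditioned on everything so far, any constant number of light vertices take any given positions with at most a constant times the probability that they would under independent random steps in $B$. We need this pointwise form because we sum the probabilities of very many rare events.

One kind of collision is not covered by this bound. If two pins turn out to have a common neighbor, then the position of that neighbor is essentially determined. We show that such collisions form a subcritical process, because there are far fewer pins than vertices in a fiber. This requirement fixes the size of the fibers, and hence the exponent $3/5$.

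\subsection{Related work}

\textbf{Testing subgraph-freeness.} Goldreich and Ron~\cite{GR02} showed that in graphs of maximum degree $d$, freeness from a fixed cycle is testable with $\mathrm{poly}(d/\e)$ queries. Alon, Kaufman, Krivelevich, and Ron~\cite{AKKR08} gave upper and lower bounds for triangles in general graphs. For graphs of constant arboricity, the complexity of testing $C_4$-freeness is $\tilde\Theta(n^{1/4})$~\cite{ELR24}. Fei~\cite{Fei26} showed that $n^{9/8\pm o(1)}$ samples are necessary and sufficient in a different model, where the tester receives edges drawn from an unknown distribution and makes no queries.

\textbf{Graphs with few four-cycles.} Our base graph is not new. It is an instance of a construction of Timmons and Verstra\"ete~\cite{TV15}, used with Ruzsa's combination~\cite{Ruz93} of a parabola and a Behrend set~\cite{Beh46}. Fei~\cite{Fei26} also uses this construction. We verify the properties that we need. Random lifts were introduced by Amit and Linial~\cite{AL02}. The doubling that extends a lower bound to two-sided error appears in~\cite{AKKR08,Fei26}.

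\textbf{Lower bounds beyond the birthday bound.} Arguments that allow many collisions are known for clusterability~\cite{CKKMP18}, for cycles in directed graphs~\cite{CRSS20,CPW26}, and for matching size~\cite{BRR24}. From this line of work we take the idea of disclosing hidden information near each collision. Those papers treat graphs built from independent random choices, whereas we must also hide a fixed algebraic structure. Our pointwise bound is proved by the switching method, as in McKay~\cite{McK81}.

\section{Preliminaries}

\paragraph{Graphs.} A \emph{wedge} is a path with two edges. A graph homomorphism is \emph{locally injective} if it is injective on the neighbors of each vertex. The \emph{cycle rank} of a graph is its number of edges, minus its number of vertices, plus its number of components. Logarithms are natural, and all implicit constants are absolute.

\paragraph{Sets without averages.} We use the following standard form of Behrend's construction.

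\begin{thm}[Behrend~\cite{Beh46}; see also~\cite{Ruz93}]\label{thm:behrend}
For every $N$ there is a set $S\subseteq[N]$ of size $Ne^{-O(\sqrt{\log N})}$ with the following property. If $a_1,\dots,a_j$ are positive integers with sum $a\le14$, and $s,s_1,\dots,s_j\in S$ satisfy $\sum_i a_is_i=as$, then $s_1=\dots=s_j=s$.
\end{thm}

\paragraph{Rare events.} Suppose that events $A_1,A_2,\dots$ are adapted to a filtration, and that the sum of their conditional probabilities, each given the preceding time, is always at most $\eta$. Then
\begin{equation}\label{eqn:rare}
\Pr[\text{at least $j$ of the events occur}]\le\eta^j .
\end{equation}
Indeed, after each occurrence the conditional expected number of further occurrences is at most $\eta$.

\section{An algorithm}\label{sec:alg}

We include the short proof of the upper bound in Theorem~\ref{thm:degree}. The following procedure is the low-degree case of the tester in~\cite{ELR24}.

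\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textsf{Find-four-cycle}$(d)$
\smallskip
\begin{compactenum}
\item Choose a uniformly random vertex $v$.
\item If $v$ is not isolated, choose $\lceil\sqrt d\,\rceil$ random neighbors of $v$ and read their adjacency lists.
\item \textbf{Reject} if a four-cycle was seen.
\end{compactenum}
\end{minipage}}
\end{center}

\begin{lem}\label{lem:upper}
The procedure makes $O(d^{3/2})$ queries. If the graph has maximum degree $d$, has $m\ge dn/4$ edges, and is $\frac14$-far from $C_4$-free, then it rejects with probability $\Omega(1)$.
\end{lem}

\begin{proof}
A maximal family of edge-disjoint four-cycles has at least $m/16$ members. Let $t_v\le d/2$ be the number of members through $v$. Since $\sum_v t_v\ge dn/16$, at least $n/16$ vertices have $t_v\ge d/32$. The cycles through such a vertex define $t_v$ disjoint pairs of its neighbors. By the birthday paradox the sample contains one of these pairs with constant probability, and then the cycle is seen.
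\end{proof}

\section{The hard graphs}\label{sec:graphs}

Let $D$ be a large integer; the degree will be $d=2D$. Asymptotic notation refers to $D\to\infty$.

\subsection{The base graph}

By Theorem~\ref{thm:behrend} we can choose $N$, a set $S\subseteq[N]$ of size $D$ with the property stated there, and a prime $p>14N$, such that $p=De^{O(\sqrt{\log D})}$. Put
\[
k_0=\lceil (p/D)^2\log^2D\rceil,\qquad k=\lceil k_0\log D\rceil,\qquad\text{so that}\qquad \log^3D\le k\le e^{O(\sqrt{\log D})}.
\]
Let $P(s)=(s,s^2)\in\F_p^2$ and $(\mu_0,\mu_1,\mu_2,\mu_3)=(0,1,3,7)$. With indices modulo $4$, the differences $\lambda_i=\mu_{i+1}-\mu_i$ are $1,2,4,-7$.

The graph $B$ has four \emph{parts} $V_0,\dots,V_3$, each a copy of $\F_p^2$. For $x\in\F_p^2$ and $s\in S$, it contains the four-cycle whose corner in $V_i$ is $x+\mu_iP(s)$. We call this cycle a \emph{square}, and we call $s$ the \emph{label} of its edges. Each vertex lies on one square of each label. It therefore has $D$ edges in each of two \emph{directions}, toward the next part and toward the previous one. Two distinct vertices are \emph{related} if they are corners of a common square.

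\begin{lem}\label{lem:base}
The graph $B$ has the following properties.
\begin{compactenum}[(a)]
\item Each vertex has $D$ relatives in each other part. Two distinct vertices have at most two common relatives in any part.
\item Fix $j\ge2$, the parts of $b_0,\dots,b_j$, and the vertices $b_0$ and $b_j$. There are at most $2D^{j-2}$ such sequences in which consecutive vertices are related and $b_i\ne b_{i+2}$ for all $i$.
\item The only four-cycles of $B$ are the squares.
\item A walk of $k_0$ steps, with prescribed directions and independent uniform labels, ends at each vertex of its final part with probability between $1/(2p^2)$ and $2/p^2$.
\end{compactenum}
\end{lem}

\begin{proof}
The relatives in $V_j$ of $b=(b',b'')\in V_i$ lie on the parabola $y-b''=(x-b')^2/(\mu_j-\mu_i)$. For fixed $j$, this parabola determines $i$ and $b$. Distinct parabolas of this form meet at most twice, and at most once if their leading coefficients agree. This proves (a). For (b), choose the first $j-2$ steps and apply (a) to $b_{j-2}\ne b_j$.

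For (c), the last remark on parabolas excludes four-cycles within two parts. A four-cycle through all four parts has labels with $s_0+2s_1+4s_2=7s_3$. As $p>14N$, this holds over the integers, so the labels are equal and the cycle is a square. A four-cycle on three parts gives
\[
\alpha P(s)+\beta P(t)=\alpha P(s')+\beta P(t'),\qquad s\ne s',
\]
where $(\alpha,\beta)=(\lambda_{i-1},\lambda_i)$ for some $i$. The identity $(\alpha+\beta)(\alpha s^2+\beta t^2)-(\alpha s+\beta t)^2=\alpha\beta(s-t)^2$ yields $s'-t'=\pm(s-t)$. The plus sign implies $s=s'$. The minus sign implies $(\alpha-\beta)s+2\beta t=(\alpha+\beta)s'$. For our four pairs $(\alpha,\beta)$ this equation is $4t=s+3s'$, $14t=11s+3s'$, or $4s=t+3s'$. Each forces $s=s'$.

For (d), a nontrivial Fourier coefficient of one step is the average over $s\in S$ of $e^{2\pi i f(s)/p}$, where $f$ is a nonconstant polynomial of degree at most two. Each value of $f$ is taken at most twice. Hence, for any point of the circle $\mathbf R/p\Z$, at least $D/4$ elements $s$ have $f(s)$ at distance at least $D/8$ from that point. So the coefficient has modulus $1-\Omega(D^2/p^2)$. Its $k_0$th power is $e^{-\Omega(\log^2D)}\le1/(2p^2)$, and Fourier inversion proves (d).
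\end{proof}

\subsection{The lift}

Let $L\ge\sqrt D$ be an integer. The graph $H$ has vertex set $V(B)\times[L]$. We say that $v=(b,i)$ lies \emph{over} $b$, and that its \emph{position} is $\ph(v)=b$. For every square $R$ and every corner $b$ of $R$, choose an independent uniform permutation $\pi_{R,b}$ of $[L]$. For each $j\in[L]$, put a \emph{copy} of $R$ on the four vertices $(b,\pi_{R,b}(j))$.

Every vertex over $b$ has exactly one neighbor over each neighbor of $b$. By Lemma~\ref{lem:base}(c), the four-cycles of $H$ are exactly the copies. Vertices and edges of $H$ inherit their parts and labels from $B$. A path is \emph{straight} if all its edges have the same label, which means that it runs along one copy.

\begin{lem}\label{lem:lift}
Condition on $H$ containing a given graph $F$. Let $v\in V(F)$, and let $c$ be a neighbor of $\ph(v)$ over which $v$ has no neighbor in $F$. Let $R$ be the square containing the edge from $\ph(v)$ to $c$. Let $x$ be the neighbor of $v$ in $H$ over $c$, and let $w$ be any vertex over $c$.
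\begin{compactenum}[(a)]
\item If $w$ has a neighbor in $F$ over $\ph(v)$, then $x\ne w$.
\item If at most $L/2$ edges of $F$ lie over $R$, and no three of them form a path from $v$ to $w$, then $\Pr[x=w]\le2/L$.
\item If no edge of $F$ lies over $R$, then $\Pr[x=w]=1/L$.
\end{compactenum}
\end{lem}

\begin{proof}
Parts (a) and (c) are immediate. For (b), let $\sigma$ be the set of corners of $R$ reached from $v$ along edges of $F$ over $R$. If $c\in\sigma$, then $x$ is the end of a three-edge path from $v$, so $x\ne w$.

Otherwise, take an outcome with $x=w$, and one of the at least $L/2$ copies of $R$ that contain no edge of $F$. At every corner outside $\sigma$, exchange the vertex of this copy with the vertex of the copy through $v$. The new outcome still contains $F$. It determines the chosen copy, which is now the one through $w$, and hence it determines the old outcome.
\end{proof}

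Now let $F$ be an abstract graph whose vertices are assigned to parts. A \emph{placement} of $F$ is a locally injective homomorphism $\ph:F\to B$ that respects the parts. Its \emph{weight} $\wt(\ph)$ is the expected number of injective homomorphisms $F\to H$ lying over $\ph$. The distribution of $H$ is invariant under permuting the vertices over any $b$. So, in the notation of Lemma~\ref{lem:lift}, weights can be computed one addition at a time:
\begin{compactitem}
\item adding an isolated vertex over $c$ multiplies the weight by $L-\abs{\ph^{-1}(c)}$;
\item adding a new neighbor of $v$ over $c$ multiplies it by $\Pr[x\notin V(F)]$;
\item adding the edge $vw$ multiplies it by $\Pr[x=w]$.
\end{compactitem}

\subsection{From testing to exploring}

Give each edge of $H$ a sign in $\Z_2$. Define a graph on $V(H)\times\Z_2$ by joining $(v,i)$ to $(w,i+\xi)$ whenever $vw$ is an edge of sign $\xi$. Choose the signs uniformly subject to having sum $1$ on every copy, and call the result $\Gy$. Choose them with sum $0$ on every copy, and call the result $\Gn$.

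Both graphs are bipartite and $2D$-regular, with $8p^2L$ vertices. The graph $\Gy$ has no four-cycle. In $\Gn$ every edge lies in exactly one four-cycle, so $\Gn$ is $\frac14$-far from $C_4$-free.

At each vertex of $H$, assign $D$ \emph{ports} to the edges of each direction by an independent uniform bijection. Give the vertices of $H$ uniformly random names. The two vertices $(v,0)$ and $(v,1)$ use the name of $v$ with the extra bit appended, and order their neighbors by the ports of $v$.

\begin{dfn}
An \dft{explorer} builds a subgraph $F$ of $H$ by steps of two kinds. A \dft{jump} adds a uniformly random unseen vertex and reports its part. A \dft{probe} takes an unused port of a seen vertex and adds its edge. It reports the port at the other end, and whether that end is new or, if not, which seen vertex it is. In the latter case the probe is a \dft{collision}. The explorer may also \dft{mark} pairs of seen vertices that are not adjacent in $F$. It \dft{succeeds} if $F$ ever contains a four-cycle, or if some marked pair is an edge of $H$.
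\end{dfn}

\begin{lem}\label{lem:reduction}
If every explorer with at most $Q$ steps and $Q$ marks succeeds with probability at most $\delta$, then an algorithm with $Q/2$ queries distinguishes $\Gy$ from $\Gn$ with advantage at most $2\delta$.
\end{lem}

\begin{proof}
An explorer simulates the algorithm as follows. When a query mentions an unseen name, it jumps and gives that name to the resulting vertex. It answers a neighbor query by a probe if the port is unused. A new vertex found by a probe receives a random unused name, and every new edge receives an independent uniform sign. If a pair query concerns two distinct vertices of $H$ that are not adjacent in $F$, it marks the pair and answers ``no.'' All other answers are determined.

Any three signs of a copy are independent and uniform in both graphs. So this one simulation can be coupled with the execution on either graph until the explorer succeeds.
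\end{proof}

\section{A lower bound}\label{sec:lb}

We use the parameters
\[
Q=\lfloor D^{3/2}/k^6\rfloor,\qquad M=Q/D,\qquad \theta=2\lfloor D/(2k)\rfloor,\qquad r=\sqrt D/k^3,\qquad Y=k^2 .
\]
Here $\theta$ will bound the size of a light tree, and $r$ the number of pins. The goal of this section is the following lemma.

\begin{lem}\label{lem:main}
An explorer with at most $Q$ steps and $Q$ marks succeeds with probability $o(1)$.
\end{lem}

By fixing its coins we may assume that the explorer is deterministic. The \emph{shape} at a given time is everything the explorer has seen: the abstract graph $F$, with its parts, ports, and order of discovery. The positions form a hidden placement $\ph$ of $F$.

Given $H$ and an embedding of a shape in $H$, the probability that the jumps and ports produce this embedding depends only on the shape, because $H$ is regular. This has two consequences.
\begin{compactitem}
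\item Given the shape, the probability of a placement $\ph$ is proportional to $\wt(\ph)$.
\item Given the shape and its embedding, $H$ is conditioned only on containing $F$. Independently of $H$, the unused labels in each direction at each vertex are assigned uniformly to the unused ports.
\end{compactitem}

\subsection{Balance}

\begin{dfn}
A placement is \dft{balanced} if the following hold for every $b\in V(B)$:
\begin{compactenum}[(i)]
\item at most $16M$ vertices lie over $b$;
\item at most $16M$ vertices lie over neighbors of $b$ while having no neighbor over $b$.
\end{compactenum}
\end{dfn}

In a balanced placement at most $64M\le L/2$ edges lie over any square, as Lemma~\ref{lem:lift}(b) requires.

\begin{lem}\label{lem:balance}
With probability at least $1-4p^2e^{-M}$, the placement is balanced at all times.
\end{lem}

\begin{proof}
Fix $b$. Count a vertex if it is found by a jump and lies over $b$ or over a neighbor of $b$. Also count it if it lies over a neighbor of $b$ and is found by a probe from a vertex that is not over $b$.

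Every vertex in (ii) is counted. A vertex over $b$ is either counted or found by a probe from a vertex $y$. In the second case $y$ is counted, since $y$ cannot have two neighbors over $b$, and for the same reason each $y$ arises once. So the count bounds both (i) and (ii).

A jump adds to the count with conditional probability at most $4/D$. By Lemma~\ref{lem:base}(a), so does a probe made when more than $D/2$ ports in its direction are unused. At most $4M$ pairs of a vertex and a direction ever have $D/2$ used ports, and each such pair contributes at most two to the count. The count is therefore at most $8M$ plus a variable dominated by $\mathrm{Bin}(Q,4/D)$. A Chernoff bound and a union bound over $b$ finish the proof.
\end{proof}

\subsection{Pins and pieces}

For the analysis we maintain a growing set $Z\subseteq V(F)$ of \emph{pins}. An edge or a wedge is \emph{pinned} if all its vertices are. The components of $F-Z$ are the \emph{pieces}, and the edges between a piece and $Z$ are its \emph{legs}. If a piece is a tree with two legs, its \emph{spine} is the path through it that starts with one leg and ends with the other. The two end pins may coincide. After each step we run the following procedure, which depends only on the shape.

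\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\textsf{Update-pins}
\smallskip
\begin{compactenum}
\item If the step was a collision, pin both ends of the new edge. Otherwise, if some piece has $\theta+1$ vertices, pin a vertex that splits it into pieces with at most $\theta/2$ vertices.
\item While some piece has at least three legs, take three of them and pin the vertex where the paths between them meet.
\item Pin all vertices of every spine that has fewer than $k$ edges.
\end{compactenum}
\end{minipage}}
\end{center}

\begin{lem}\label{lem:pins}
After each update, every piece is a tree with at most $\theta$ vertices and at most two legs, and every spine has at least $k$ edges. An update adds $O(k)$ pins and $O(k)$ pinned edges. As long as there have been at most $M$ collisions:
\begin{compactenum}[(a)]
\item only $O(kM)$ updates have added pins;
\item there are at most $r$ pins, and the pinned edges and spines together number at most $r$.
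\end{compactenum}
\end{lem}

\begin{proof}
Both ends of a collision are pinned, so pieces never merge and remain trees. Step~1 affects at most two pieces. In each, consider the subtree spanned by the old legs and the new pins. It has at most four leaves. Step~2 pins only branch vertices of this subtree, and $O(1)$ spines remain in it. Pinning a spine leaves only pieces with one leg. This proves the first two statements.

The sum of $\max\{0,\abs C-\theta/2\}$ over the pieces $C$ grows by at most one per step. It drops by at least $\theta/2$ whenever a piece is split because of its size. So there are at most $2Q/\theta=O(kM)$ such splits, which gives (a) and $\abs Z=O(k^2M)=o(r)$.

Finally, the pinned edges and the spines form a multigraph on $Z$. Its cycle rank is at most that of $F$, which is at most the number of collisions. This gives (b).
\end{proof}

The \emph{transcript} $T$ consists of the shape and the positions of the pins. Say that a pin $z$ \emph{loads} $b\in V(B)$ if $\ph(z)$ is related to $b$, and $z$ had no pinned neighbor over $b$ at the end of the update that pinned it. In particular, $z$ loads $b$ if $\ph(z)$ is related to $b$ and $z$ has no pinned neighbor over $b$ now.

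\begin{dfn}\label{dfn:good}
A transcript $T$ is \dft{good} if all of the following hold.
\begin{compactenum}[(G1)]
\item $\Pr[\ph\text{ is not balanced}\mid T]\le D^{-10}$.
\item $F$ has no four-cycle.
\item No probe has arrived at a vertex that was already a pin.
\item There have been at most $M$ collisions.
\item No pinned wedge is straight.
\item Every vertex of $B$ is loaded by at most $Y$ pins.
\end{compactenum}
\end{dfn}

\subsection{The positions of the unpinned vertices}

Fix a good transcript $T$. For a piece $C$, let $\Phi(C)$ be the set of ways to assign positions to $C$, in the correct parts, so that its edges and legs map to edges of $B$ and the map is injective on the neighbors of each vertex of $C$. We compare the true distribution with the uniform distribution on these sets, and we compare that in turn with independent labels.

Let $U$ be a set of $O(1)$ unpinned vertices. In each piece that meets $U$ and has two legs, choose a \emph{gap}. This is a stretch of $k_0$ consecutive spine edges, containing no leg, such that no vertex of $U$ is an interior vertex of the stretch or hangs off one. Since $k/k_0\to\infty$, a gap exists in either half of the spine. In each legless piece choose a root.

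After the gaps are deleted, each vertex of $U$ has a unique path within its piece to a pin or a root. The union $\Sigma$ of these paths is the \emph{skeleton}. We regard it as a forest, with a separate tree for each leg or root, and use the words \emph{parent} and \emph{depth} accordingly. Every edge of $F$ from $U$ to $U\cup Z$ belongs to $\Sigma$.

In the \emph{independent model}, the edges of $\Sigma$ get independent uniform labels and the roots get independent uniform positions. This determines positions for all of $\Sigma$. We write $\Pind$ for probability in this model.

\begin{lem}\label{lem:independent}
Choose independent uniform elements of $\Phi(C)$ for the pieces $C$ that meet $U$. Every assignment of positions to $\Sigma$ then has at most $O(1)$ times its probability in the independent model. The same holds if the labels of the legs are prescribed in both models. Moreover, if $C$ has $h$ legs, then each choice of their labels accounts for a $\Theta(D^{-h})$ fraction of $\Phi(C)$.
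\end{lem}

\begin{proof}
In one piece, consider the subtree formed by its legs, its part of $\Sigma$, and its spine if it has one. As $B$ is regular, all locally injective assignments to this subtree have the same number of extensions to the piece. So the subtree has the distribution of independent labels, conditioned first on the spine ending at the correct position and then on local injectivity.

By Lemma~\ref{lem:base}(d), the first condition has probability between $1/(2p^2)$ and $2/p^2$, whatever the labels outside a given stretch of $k_0$ spine edges. It therefore multiplies by at most $4$ the probability of any event that does not involve such a stretch. The subtree has $O(1)$ leaves, and so $O(\theta)$ pairs of adjacent edges. Given the first condition, the second thus fails with probability $O(\theta/D)=o(1)$. All of this remains valid when the labels of the legs are prescribed, and the three statements follow.
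\end{proof}

We may treat a root as if it hung from a pin. Extend it by a virtual path of three edges with independent uniform labels, and call the far end a virtual pin. Given everything else, this path is locally injective with probability $1-o(1)$, also with respect to any $O(1)$ other edges at the root. The virtual pin has a uniform position that is independent of all labels, and we condition on that position. Thus, at the cost of a factor $1+o(1)$, every tree of $\Sigma$ hangs from a pin.

The next lemma is the main step of the proof.

\begin{lem}\label{lem:switch}
Let $T$ be good, let $C_1,\dots,C_j$ be distinct pieces with $j=O(1)$, and let $\psi\in\prod_i\Phi(C_i)$. Then
\[
\Pr[\ph\text{ is balanced and agrees with }\psi\mid T]=O\Big(1\Big/\prod\nolimits_i\abs{\Phi(C_i)}\Big).
\]
\end{lem}

\begin{proof}
A \emph{configuration} is a placement $\ph$ consistent with $T$, together with an assignment of the unused labels to the unused ports of the pins. Its probability given $T$ is proportional to $\wt(\ph)$. Let $A$ be the set of balanced configurations of positive weight that agree with $\psi$. Let $a_1,\dots,a_h$ be the ports at which the legs of $C_1,\dots,C_j$ meet the pins. We will exchange the label of each $a_i$ with the label of another port, and then place the affected pieces afresh.

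\emph{Companions.} In a configuration of $A$, call a port of a pin \emph{closing} if its label and direction continue a straight three-edge path of $F$ that ends at the pin. A straight walk of four edges in $H$ is a four-cycle, so by (G2) closing ports are unused. For the same reason, if the pin lies over $b$, then the far end of the path has no neighbor in $F$ over $b$. By (ii), a pin has at most $16M$ closing ports.

A \emph{companion} of $a_i$ is a port of the same pin and direction that is not closing, and that is either unused or the leg of a one-legged piece other than $C_1,\dots,C_j$. By Lemma~\ref{lem:pins}, each configuration of $A$ has at least $(D/2)^h$ tuples $c=(c_1,\dots,c_h)$ of distinct companions.

Given $c$, let $X$ be the union of $C_1,\dots,C_j$ and the pieces behind $c_1,\dots,c_h$. Thus $\abs X=O(\theta)$. Let $F_0=F-X$. The \emph{frame} consists of $c$, the restriction $\ph_0$ of $\ph$ to $F_0$, and the labels of all ports of pins. Let $N_c$ be the number of ways to place the companion pieces given the labels of their legs. This number does not depend on those labels.

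We build $F$ from $F_0$ in a fixed order. Set aside the middle edge of each spine in $X$. Add the vertices of $X$ one at a time, each as a new neighbor of an earlier vertex, its \emph{predecessor}, except that the first vertex of a legless piece is added in isolation. Add the middle edges last.

Let $\Lambda=L^{g_0-g_2}$, where $g_i$ is the number of pieces in $X$ with $i$ legs. By the rules for weights, Lemma~\ref{lem:lift}(b), and (G2), the configurations of $A$ with a given frame have total weight at most
\begin{equation}\label{eqn:before}
2^jN_c\,\Lambda\wt(\ph_0).
\end{equation}

\emph{Switching.} Take a frame that arises from $A$. Exchange the labels of $a_i$ and $c_i$ for every $i$, keep $\ph_0$, and place each piece $C$ of $X$ by any element of $\Phi(C)$ with the new leg labels. By Lemma~\ref{lem:independent} this gives $\Theta\big(N_cD^{-h}\prod_i\abs{\Phi(C_i)}\big)$ \emph{switched} configurations.

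\begin{description}
\item[Claim.] At least half of the switched configurations have weight at least $\Lambda\wt(\ph_0)/2$.
\item[Proof of Claim.] Choose a switched configuration uniformly. We show that each of four conditions holds with probability $1-o(1)$. Throughout we use Lemma~\ref{lem:independent} with prescribed leg labels, and we call the other skeleton edges \emph{free}.

\emph{(1) No other edge lies over the same square as a middle edge.} A middle edge and the edge before it are free, so the middle edge lies over a given square with probability $O(D^{-2})$. It shares its label with another given edge or leg of $X$ with probability $O(1/D)$. The failure probability is $O(Q/D^2+\theta/D)$.

\emph{(2) There is no straight walk of four edges.} Except with probability $O(\theta/D+\theta^2/D^2)$, no leg of $X$ is continued straight into its piece, and no piece of $X$ contains a straight three-edge path. A straight four-edge walk must then avoid the edges inside $X$, and can use legs of $X$ only as its first or last edge. It cannot use none, since $\ph_0$ comes from $A$. It cannot use two, since its middle wedge would then be pinned, contrary to (G5). It cannot use exactly one, since none of the ports $a_i,c_i$ was closing.

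\emph{(3) At most $L/2$ edges lie over any square.} For all but $O(1)$ pairs in $X$, the two positions are equal with probability $O(1/D)$. The expected number of pairs with equal positions is thus $O(D/k^2)$. So with probability $1-o(1)$, only $o(\sqrt D)$ vertices of $X$ lie over any one vertex of $B$. Now apply (i) to $F_0$.

\emph{(4) There are $o(L)$ conflicts.} A \emph{conflict} is a pair $(x,w)$, with $x\in X$, for which the following hold when $x$ is added: $w$ is present, $\ph(w)=\ph(x)$, and $w$ has no neighbor over the position of the predecessor of $x$. The last requirement is dropped if $x$ has no predecessor.

First let $w\in F_0$. By (i), each of the $O(1)$ vertices $x$ that begin a piece or are adjacent to a pin has at most $16M$ conflicts. For any other $x$, choose the gap so that the predecessor of $x$ is its parent. Removing $X$ changes the neighborhoods of only $O(1)$ vertices of $F_0$. So by (ii), $x$ has $O(M/D)$ conflicts in expectation.

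Next let $w\in X$. If $x$ and $w$ lie in the same tree of their skeleton, or one of them has depth at least three, then their positions agree with probability $O(D^{-2})$ by Lemma~\ref{lem:base}(b). If both have depth two, a conflict requires their parents to have different positions, and Lemma~\ref{lem:base}(a) gives the same bound. Of the remaining pairs, $O(\theta)$ have a free edge and probability $O(1/D)$, and $O(1)$ have none.

The expected number of conflicts is therefore $O(M)=o(L)$, and (4) follows from Markov's inequality.

Now suppose that (1)--(4) hold. By Lemma~\ref{lem:lift}(a) and (b), adding a vertex with $f$ conflicts multiplies the weight by at least $1-2f/L$, or by $L(1-f/L)$ if the vertex is isolated. By Lemma~\ref{lem:lift}(c), each middle edge multiplies it by $1/L$. The product is at least $(1-o(1))\Lambda$, which proves the claim.
\end{description}

A switched configuration determines its frame, because $c_i$ is the port that now carries the label given by $\psi$ to $a_i$. So the sets of switched configurations for distinct frames are disjoint. Let $\Omega$ be the set of all configurations. Summing~\eqref{eqn:before} over the frames and applying the claim, we obtain
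\[
(D/2)^h\wt(A)\le\sum_{\text{frames}}2^jN_c\Lambda\wt(\ph_0)=O\Big(\frac{D^h}{\prod_i\abs{\Phi(C_i)}}\Big)\wt(\Omega).\qedhere
\]
\end{proof}

Lemmas~\ref{lem:independent} and~\ref{lem:switch}, together with (G1), give the form that we use below.

\begin{cor}\label{cor:dominate}
Let $T$ be good, and let $E$ be an event determined by the positions on a skeleton $\Sigma$ and the positions of the pins. Then
\[
\Pr[E\mid T]\le O(1)\cdot\Pind[E\text{ holds and the positions are locally injective}]+D^{-10}.
\]
\end{cor}

We apply bounds with the error term $D^{-10}$ only $O(D^5)$ times along any run, so we omit this term from now on.

\subsection{A single probe}

Fix a good transcript after which the explorer probes a port of $v$. Let $\kappa$ be $D$ divided by the number of unused ports of $v$ in that direction. If $v$ is unpinned then $\kappa\le2$. The average of $D/(D-i+1)$ over $1\le i\le j$ is $O(\log D)$ for every $j\le D$. Hence, along any run,
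\begin{equation}\label{eqn:kappa}
\sum_{\text{all probes}}\kappa=O(Q\log D),\qquad \sum_{\text{probes at }v}\kappa=O(D\log D).
\end{equation}

Given $T$ and $\ph$, the probed port has each label with probability at most $\kappa/D$. So in Corollary~\ref{cor:dominate} we may add to the skeleton an edge $vx$ for this port, with an independent uniform label, at the cost of a factor $\kappa$.

Say that the probe \emph{hits} $w$ if it arrives at the seen vertex $w$ without closing a four-cycle. A hit requires that $\ph(x)=\ph(w)$ and that $\ph$ remain locally injective on $F+vw$. Given this, it has probability at most $2/L$ by Lemma~\ref{lem:lift}(b).

The \emph{outcome} of the probe is either a new vertex or a particular seen vertex. Each outcome determines the next set of pins, $Z'$. For a fixed outcome, an \emph{incident} is an event of one of two kinds:
\begin{compactitem}
\item a specified wedge, pinned after the step but not before it, is straight;
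\item a specified vertex $z\in Z'\setminus Z$ loads a specified $b\in V(B)$.
\end{compactitem}
By Lemma~\ref{lem:pins}, each outcome has $O(kr)$ incidents of the first kind, and $O(k)$ of the second kind for each $b$.

A hit is a \emph{join} if $v$ is a pin and $w$ is an unpinned neighbor of a pin $u$. The \emph{exceptional} incidents of a join are those with $z=w$, and those whose wedge is $uwv$, $yvw$, or $yuw$ for some $y\in Z$.

\begin{lem}\label{lem:probe}
The following bounds hold conditioned on a good transcript.
\begin{compactenum}[(a)]
\item The probability that the probe finds a new vertex and a given incident occurs is $O(1/D)$.
\item Unless $v$ and $w$ are both pins, the probe hits $w$ with probability $O(\kappa/(LD^2))$.
\item If $w$ is unpinned, the probability that the probe hits $w$ and a given non-exceptional incident occurs is $O(\kappa/(LD^3))$.
\end{compactenum}
\end{lem}

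\begin{proof}
Take the skeleton $\Sigma$ of the unpinned vertices among $v$, $w$, and the vertices named in the incident. We work in the independent model, and we require local injectivity throughout.

For (a), pins are added only if $v$ is unpinned, so $\kappa\le2$. A newly pinned wedge has an edge with an independent label, and it is straight with probability $1/D$. For the second kind of incident, let $y$ be the parent of $z$. If $\ph(y)\ne b$, then at most two labels of $yz$ make $\ph(z)$ related to $b$. The case $\ph(y)=b$ is excluded by the definition of loading if $y\in Z$, and it has probability at most $1/D$ otherwise.

For (b) and (c) we define a walk $\Pi$. If $v$ and $w$ are unpinned and lie in the same tree of $\Sigma$, let $\Pi$ be the cycle formed with $vw$. We regard it as starting and ending at its top vertex. Otherwise, let $\Pi$ run from the pin of $v$ down to $v$, across to $w$, and up to the pin of $w$. In both cases the vertices of $\Pi$ other than its ends are called \emph{interior}, and they are unpinned.

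Let $t$ be the length of $\Pi$. Then $t\ge2$, and under the hypothesis of (c) we have $t=2$ only for a join. Say that $\Pi$ \emph{closes} if $\ph(x)=\ph(w)$ and $\Pi$ does not backtrack. This event depends only on the labels of $\Pi$. By Lemma~\ref{lem:base}(b) it has probability at most $2/D^2$, which proves (b).

For (c), we must show that $\Pi$ closes and the incident occurs with probability $O(D^{-3})$. Consider first a wedge.
\begin{compactitem}
\item If the wedge has an unpinned edge outside $\Pi$, then the label of that edge supplies an independent factor $1/D$. This covers all non-exceptional wedges when $t=2$.
\item If one edge is pinned and the other is on $\Pi$, then the latter is an end edge of $\Pi$ and its label is prescribed. The other $t-1\ge2$ edges close with probability at most $2/D^2$.
\item If both edges are on $\Pi$, then they are consecutive, after moving the starting point of $\Pi$ if $\Pi$ is a cycle. Replace them by one step between opposite corners of a square. This step and an adjacent ordinary step cannot return to the same part. By Lemma~\ref{lem:base}(b), at most $2D^{t-3}$ of the $D^t$ labelings qualify.
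\end{compactitem}

Next consider the incident that $z$ loads $b$. Suppose first that $z$ is not interior to $\Pi$, and let $y$ be its parent. The edge $yz$ is outside $\Pi$, and it supplies a factor $2/D$ unless $\ph(y)=b$. There are three possibilities for $y$.
\begin{compactitem}
\item If $y\in Z$, or if $t=2$ and $y=w$, then $\ph(y)=b$ is excluded by the definition of loading.
\item If $y$ is unpinned and not interior, then the edge from $y$ to its parent supplies a factor $1/D$.
\item If $y$ is interior and $t\ge3$, then $\ph(y)=b$ splits $\Pi$ into two walks with prescribed ends. One of them has at least two edges, so the probability is $O(D^{-3})$.
\end{compactitem}

Suppose finally that $z$ is interior. The incident is not exceptional, so $t\ge3$. If both parts of $\Pi$ on either side of $z$ have at least two edges, then there are at most $D$ choices for $\ph(z)$, each of probability $O(D^{-4})$. Otherwise $z$ is next to an end $a$ of $\Pi$, and the other part has at least two edges. If $\ph(a)\ne b$, there are at most two choices for $\ph(z)$, each of probability $O(D^{-3})$. The case $\ph(a)=b$ is excluded if $a$ is a pin. If $a$ is the top of a cycle, this case has probability at most $1/D$, independently of whether $\Pi$ closes.
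\end{proof}

The exceptional incidents are handled by (G6).

\begin{lem}\label{lem:joins}
Along any run, sum conditional probabilities over the probes made from good transcripts. The sum is $O(\log D/k)$ for each of the following events:
\begin{compactenum}[(a)]
\item a probe at a pin hits a pin;
\item a join occurs with an exceptional straight wedge;
\item a join occurs and $w$ loads $b$, for a fixed $b\in V(B)$.
\end{compactenum}
\end{lem}

\begin{proof}
Fix pins $v$ and $u$, and a vertex $c\in V(B)$. A probe at $v$ leads to a vertex over $c$ with probability at most $\kappa/D$, and $u$ has at most one neighbor over $c$. So the probe makes a join with $u$ over $c$ with probability at most $2\kappa/(DL)$. By~\eqref{eqn:kappa}, the triple $(v,u,c)$ contributes $O(\log D/L)$ over the whole run. It contributes nothing unless both $u$ and $v$ load $c$. We count the relevant triples using (G6).

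If $uwv$ is straight, then $\ph(u)$ and $\ph(v)$ are opposite corners of a square, so $u$ loads $\ph(v)$. This gives at most $rY$ pairs, each with two choices for $c$. If $yvw$ or $yuw$ is straight, then a pinned edge and one of its ends determine $c$ and one of the two pins. The other pin loads $c$. This again gives $O(rY)$ triples.

If $w$ loads $b$, then $b\ne\ph(v)$, and $c$ is a common relative of $b$ and $\ph(v)$. There are $O(1)$ choices of $c$ for each $v$, and then at most $Y$ choices of $u$.

For (a), a pin $w$ can be hit from a pin $v$ only if $w$ loads $\ph(v)$. There are at most $rY$ such pairs, and each contributes $O(\log D/L)$ as above.

In every case the total is $O(rY\log D/L)=O(\log D/k)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Stop the run at the first transcript that is not good. For each condition in Definition~\ref{dfn:good}, we show that with probability $1-o(1)$ it is not the first condition on the list to fail at that time. We use~\eqref{eqn:kappa} and $L\ge\sqrt D$ throughout.

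\emph{(G1).} By Lemma~\ref{lem:balance} and Markov's inequality, the probability is at most $QD^{10}\cdot4p^2e^{-M}=o(1)$.

\emph{(G2).} A probe at $v$ closes a four-cycle only if it continues a straight three-edge path ending at $v$. Since $F$ has no four-cycle, a three-edge path ending at $v$ is determined by its directed first edge. So there are at most $2Q$ candidate paths. If a path has two pinned edges, then it contains a pinned wedge and is not straight. Otherwise, by Corollary~\ref{cor:dominate}, its three labels and the label of the port all agree with probability $O(\kappa/D^3)$. The total is $O(Q^2\log D/D^3)=o(1)$.

\emph{(G3).} Probes at pins contribute $o(1)$ by Lemma~\ref{lem:joins}(a). By Lemma~\ref{lem:probe}(b), the other probes contribute $O(Qr/(LD^2))=o(1)$.

\emph{(G4).} By Lemma~\ref{lem:probe}(b), the expected number of hits on unpinned vertices is $O(Q^2\log D/(LD^2))=o(M)$. Apply Markov's inequality.

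\emph{(G5).} Suppose that a probe would add pins if it found a new vertex. Then it adds pins whatever its outcome, unless it violates (G3). By Lemma~\ref{lem:pins} there are $O(kM)$ such probes. Lemmas~\ref{lem:probe} and~\ref{lem:joins} therefore bound the total by
\begin{equation}\label{eqn:total}
O\Big(kM\cdot\frac{kr}{D}\Big)+O\Big(Q\log D\cdot Q\cdot\frac{kr}{LD^3}\Big)+O\Big(\frac{\log D}{k}\Big)=o(1).
\end{equation}

\emph{(G6).} Fix $b\in V(B)$. Consider the steps that preserve (G2) and (G3) and create a pin that loads $b$. Along every run, their conditional probabilities sum to at most the bound~\eqref{eqn:total}, which is $o(1)$. By~\eqref{eqn:rare}, the probability of $\lceil\log D\rceil$ such steps is $D^{-\omega(1)}$. Fewer steps create only $O(k\log D)<Y$ pins. Take a union bound over the $4p^2$ choices of $b$.

It remains to treat the marks made at good transcripts. We may assume that no pair is marked twice. Let $v,w$ be a marked pair.

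As $F$ is bipartite and has no four-cycle, the three-edge paths from $v$ to $w$ are internally disjoint. By (G4) there are at most $M+1$ of them. As in the treatment of (G2), each is straight with probability $O(D^{-2})$. Summed over the marks, this is $O(QM/D^2)=o(1)$.

Suppose that none of these paths is straight. The pair can be an edge only if $\ph$ is a placement of $F+vw$. In that case it is an edge with probability at most $2/L$, by Lemma~\ref{lem:lift}(b). If both vertices are pins, then $w$ must load $\ph(v)$, so such pairs contribute $O(rY/L)=o(1)$ in total.

Otherwise, form the walk $\Pi$ as in Lemma~\ref{lem:probe}, with an independent uniform label on a hypothetical edge $vx$. It closes with probability at most $2/D^2$. Summing over the $D$ labels and applying Corollary~\ref{cor:dominate}, we see that $\ph$ is a placement of $F+vw$ with probability $O(1/D)$. These pairs contribute $O(Q/(DL))=o(1)$.
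\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
The upper bound follows by repeating the procedure of Lemma~\ref{lem:upper} a constant number of times.

For the lower bound, take $D=d/2$ and $L=\lfloor n/(8p^2)\rfloor$. If $c$ is large enough, then $L\ge\sqrt D$. Add fewer than $8p^2\le n/2$ isolated vertices, with fixed names, to $\Gy$ and $\Gn$, so that each has $n$ vertices. Both graphs have maximum degree $d$ and at least $dn/4$ edges, and every name has the same degree in both. By Lemmas~\ref{lem:reduction} and~\ref{lem:main}, an algorithm with $Q/2=d^{3/2}e^{-O(\sqrt{\log d})}$ queries distinguishes them with advantage $o(1)$. A tester must have advantage at least $1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and the corollaries]
Apply the preceding proof with the largest even $d$ that Theorem~\ref{thm:degree} allows. This is $d=n^{2/5}e^{-O(\sqrt{\log n})}$, and Theorem~\ref{thm:main} follows. Corollary~\ref{cor:arb} follows because $\frac14+\frac25\gamma<\frac35$ when $\gamma<\frac78$.

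For Corollary~\ref{cor:girth}, note that $\Gy$ has girth at least six. The four-cycles of $\Gn$ are induced, and every pair of vertices is an edge or a diagonal of at most one of them. So $\Gn$ is $\frac14$-far from both properties.
\end{proof}

\section{Discussion}

We have shown that testing $C_4$-freeness takes polynomially more than $\sqrt n$ queries, and that reading the lists of $\sqrt d$ neighbors is essentially optimal for all degrees up to $n^{2/5-o(1)}$. For degrees between $n^{2/5}$ and $n^{1/2}$ the complexity remains open.

\begin{que}
Can $C_4$-freeness be tested with $n^{3/5+o(1)}$ queries on all graphs?
\end{que}

Our argument stops at $d=n^{2/5}$ for a concrete reason. Beyond that point the budget $d^{3/2}$ pays for more complete adjacency lists than there are vertices in a fiber. A typical list then meets many of the others, so an algorithm can repeatedly pass to common neighbors of vertices that it has already read. We do not know whether this lets it exploit the algebraic structure of $B$. A larger lower bound may require dense graphs with few four-cycles that are much less rigid than the ones known to us.

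\end{document}
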